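\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{\it Example}

\newcommand{\tab}{\hspace*{5mm}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uE}{\overline{E}}
\newcommand{\uP}{\overline{P}}

\begin{document}

\title{Random series and the exact rate of the strong law of large numbers beyond the quadratic hedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyabe and Takemura determined when a random series converges, and how fast the
strong law of large numbers holds, in forecasting games whose hedge lies between
the linear and the quadratic one. We remove the restriction on the growth of the
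hedge. For an arbitrary hedge we give a necessary and sufficient condition for
the convergence of a random series. When the prices are fixed in advance, we give
one for the partial sums to be $o(b_n)$. When the prices depend on past outcomes,
the same condition yields $o(b_n\ln\ln\ln b_n)$, and the triple logarithm is
optimal. More precisely, we find the optimal factor for every hedge $h$ with
$h(x)/x$ positive and non-decreasing, and we identify the hedges in this class
for which a two-sided criterion exists. In measure-theoretic terms, every strong
law for independent variables extends to arbitrary adapted sequences at the cost
of a triple logarithm, and in general at no smaller cost.
\end{abstract}

\noindent
{\it Keywords and phrases:} \ compliance, decoupling, game-theoretic probability,
principle of conditioning, Prokhorov's strong law, three-series theorem.

\section{Introduction}
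\label{sec:intro}

For independent random variables there are two classical routes to the strong
law of large numbers (SLLN). One passes through a convergent series and
Kronecker's lemma. The other estimates sums over blocks, and it leads to the
necessary and sufficient conditions of Prokhorov \cite{Pro59}, Nagaev
\cite{Nag72} and Martikainen \cite{Mar79}. In the game-theoretic probability of
Shafer and Vovk \cite{SV01}, a moment condition is replaced by a hedge $h$, which
Forecaster sells at a price $v_n$ in round $n$. He may choose this price after
seeing the earlier outcomes.

Miyabe and Takemura \cite{MT12}, extending \cite{KTT07}, followed the first
route. They assumed that $h(x)/x$ increases and $h(x)/x^2$ decreases. For
normalizers $b_n$ given by a function of $v_1+\dots+v_n$, they showed that
$\sum_n v_n/h(b_n)<\infty$ is the exact condition for the convergence of the
centered series with weights $1/b_n$. That the condition is also exact for SLLN
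was proved for powers in \cite{MT12} and for the whole class in \cite{MT15}. For
stronger hedges, laws of the iterated logarithm are available under additional
conditions on the prices \cite{MT13}. In the related setting of sublinear
expectations, Xu and Zhang \cite{XZ} proved a three-series theorem, and Zhang
\cite{Zha23} found exact conditions for independent series and for the i.i.d.\
strong law.

In this paper we treat hedges of arbitrary growth, arbitrary prices and arbitrary
normalizers. Theorem \ref{th:series} is an exact criterion for series, and
Theorem \ref{th:fixed} is an exact criterion for SLLN when Forecaster's moves are
fixed in advance. Our main results, Theorems \ref{th:universal} and
\ref{th:main}, concern a Forecaster who reacts to the outcomes. Beyond the
quadratic hedge he can make the convergence strictly slower. The loss never
exceeds a factor $\ln\ln\ln b_n$, and we compute the optimal factor for each
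hedge with $h(x)/x$ positive and non-decreasing. It follows that a weak form of
the assumption of \cite{MT12,MT15} on $h(x)/x^2$ is necessary and sufficient for
the existence of a two-sided criterion of their type.

These results also measure the failure of the principle of conditioning
\cite{Jak86,KW92}, which transfers limit theorems from independent to dependent
variables by replacing laws with conditional laws. Hill \cite{Hil82} proved the
principle for the almost sure convergence of series, and he obtained results for
normalized sums of uniformly bounded variables in \cite{Hil83}. Corollary
\ref{cor:conditioning} gives the sharp form of the principle for SLLN, with no
assumption on the variables. To our knowledge neither its upper bound nor the
matching lower bound was known.

Section \ref{sec:prelim} contains the protocols and some tools. Random series are
treated in Section \ref{sec:series}, fixed prices in Section \ref{sec:fixed}, and
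adaptive prices in Section \ref{sec:adaptive}. Section \ref{sec:disc} discusses
what remains open.

\section{Preliminary results for games with an arbitrary hedge}
\label{sec:prelim}

\subsection{Definitions and notation}

A {\it hedge} is a Borel function $h:\R\to[0,\infty)$ with $h(x)=h(|x|)$ and
$h(0)=0$. The following conditions are assumed only where we say so.
\begin{itemize}
\item[(A1)] $h(x)/x$ is positive and non-decreasing on $(0,\infty)$.
\item[(A2)] $h(x)/x^2$ is non-increasing on $(0,\infty)$.
\end{itemize}
Every convex hedge that vanishes only at $0$ satisfies (A1). We use the protocol
of \cite[Section 5]{MT12}, and let Forecaster announce the normalizer as well.

\begin{quote}
{\sc Unbounded Forecasting with General Hedge} (UFGH)\\
\textbf{Parameter}: a hedge $h$\\
\textbf{Protocol}:\\
\tab $\cK_0=1$.\\
\tab FOR $n=1,2,\ldots$:\\
\tab\tab Forecaster announces $m_n\in\R$, $v_n>0$ and $b_n>0$.\\
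\tab\tab Skeptic announces $M_n\in\R$ and $V_n\ge0$.\\
\tab\tab Reality announces $x_n\in\R$.\\
\tab\tab $\cK_n:=\cK_{n-1}+M_n(x_n-m_n)+V_n(h(x_n-m_n)-v_n)$.
\end{quote}
The choice made in \cite{MT12} is $b_n=h^{-1}(g(v_1+\dots+v_n))$ with $g$
positive and increasing. After a translation we may take $m_n=0$, and we write
$Y_n=x_1+\dots+x_n$.

A path is a sequence of moves of Forecaster and Reality, and an event is a set of
paths. Skeptic {\it can force} an event $E$ if he has a strategy whose capital is
non-negative on all paths and unbounded on all paths outside $E$. Reality
{\it complies} with $E$ if she has a strategy that produces a path in $E$ with
bounded capital, whatever the other players do, provided Skeptic keeps
$\cK_n\ge0$. She complies {\it strongly} if moreover $\cK_n\le1$ for all $n$.

Skeptic's strategies are easier to describe in a more general game.

\begin{quote}
{\sc Forecasting with Sets of Laws} (FSL)\\
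\textbf{Protocol}:\\
\tab $\cK_0=1$.\\
\tab FOR $n=1,2,\ldots$:\\
\tab\tab Forecaster announces a set $\Pi_n\ne\emptyset$ of laws on $\R$ and $b_n>0$.\\
\tab\tab Skeptic announces a Borel $f_n:\R\to[0,\infty]$ with $\uE_nf_n\le\cK_{n-1}$.\\
\tab\tab Reality announces $x_n\in\R$.\\
\tab\tab $\cK_n:=f_n(x_n)$.
\end{quote}
Here $\uE_nf=\sup_{P\in\Pi_n}\int f\,dP$, and we put $\uP_n(A)=\uE_n1_A$.

A {\it process} is a sequence $Z_n$ of functions of the first $n$ rounds of the
path, Borel in $x_n$. In $\uE_nZ_n$ the integration is over $x_n$. A quantity
indexed by $n$ is {\it predictable} if it is known after Forecaster's $n$th move.
A {\it supermartingale} is a process $Z\ge0$ with $Z_0<\infty$ and
$\uE_nZ_n\le Z_{n-1}$. We use two standard facts. Skeptic can force a countable
intersection of events that he can force, and he can force any given
supermartingale to have a finite limit. These are Lemmas 3.2 and 4.5 of
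\cite{SV01}, whose proofs by mixing and by upcrossings apply to FSL unchanged.

In UFGH we always take $\Pi_n=\Pi(v_n)$, where $\Pi(v)$ is the set of finitely
supported laws with mean $0$ and $\int h\,dP\le v$. This set is invariant under
$x\mapsto-x$. Finally let
\[
\tau(z)=\max(-1,\min(1,z)),\qquad \pi_n(x)=\min\bigl(1,v_n/h(x)\bigr).
\]

\subsection{Some tools}

The first lemma is finite-dimensional Lagrange duality. It transfers every
forcing result from FSL to UFGH.

\begin{lemma}\label{lem:duality}
In UFGH, every supermartingale with $Z_0=1$ is dominated by the capital of some
strategy of Skeptic.
\end{lemma}

\begin{proof}
Consider one round, with price $v$, and let $f\ge0$ have finite upper
expectation. Let $\Phi(m,w)$ be the supremum of $\int f\,dP$ over finitely
supported laws with mean $m$ and $\int h\,dP\le w$. The pairs $(m,w)$ for which
such a law exists form a convex set. By moving small masses from $0$ to $\pm1$ we
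see that $(0,v)$ is an interior point. The function $\Phi$ is non-negative,
concave and finite at this point. Hence it is finite throughout and has a
supergradient $(M,V)$ at $(0,v)$. We have $V\ge0$ because $\Phi$ is
non-decreasing in $w$. Thus, for all $x$,
\[
f(x)\le\Phi(x,h(x))\le\Phi(0,v)+Mx+V(h(x)-v).
\]
Apply this to $Z_n$ in each round.
\end{proof}

A {\it bet} is a process $Z\ge0$ with $Z_0=0$, together with predictable payments
$w_n\ge0$ such that $\uE_nZ_n\le Z_{n-1}+w_n$. Its {\it cost} is $\sum_nw_n$,
which may depend on the path. It {\it wins} if $Z_n\ge1$ for some $n$. The next
lemma is a form of L\'evy's conditional Borel--Cantelli lemma.

\begin{lemma}\label{lem:bets}
Given countably many bets, Skeptic can force the following event: if their total
cost is finite, then only finitely many of them win.
\end{lemma}

\begin{proof}
Stop each bet when it wins. Let $Z$ be the sum of the stopped bets and $w_n$ the
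total payment in round $n$. For $D=1,2,\ldots$, the process
$D+Z_n-\sum_{i\le n}w_i$, stopped just before the sum of the payments would
exceed $D$, is a supermartingale. If the total cost is at most $D$ and infinitely
many bets win, it is unbounded. Mix these processes with weights $2^{-D}/D$.
\end{proof}

For Reality we use the derandomization method of \cite[Proposition 4.10]{MT12}
and \cite{MT15}, in the following form.

\begin{lemma}\label{lem:reality}
In UFGH let $P_n\in\Pi(v_n)$ be predictable. Let $Z\ge0$ be a process, defined on
the paths with $x_n\in\operatorname{supp}P_n$ for all $n$, such that $Z_0<\infty$
and $\int Z_n\,dP_n\le Z_{n-1}$. Then Reality strongly complies with the event
that $x_n\in\operatorname{supp}P_n$ for all $n$ and $Z$ is bounded.
\end{lemma}

\begin{proof}
Reality always moves in the support of $P_n$. Under $P_n$, Skeptic's gain has
mean at most $0$. As long as this gain vanishes on the support, she chooses $x_n$
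with $Z_n\le Z_{n-1}$. In the first round in which it does not vanish, she makes
it negative. Then $\cK_n+\alpha Z_n\le1$ for some $\alpha>0$. From then on she
keeps $\cK_n+\alpha Z_n$ from increasing, which is possible because its increment
has mean at most $0$.
\end{proof}

Under (A1) the upper expectations that we need can be read off from $h$. Put
\[
G_n(t,c)=\sup_{0<x\le c}\pi_n(x)\bigl(\cosh(tx/c)-1\bigr).
\]

\begin{lemma}\label{lem:mgf}
In UFGH with (A1), for $c>0$ and $t\ge1$, we have $\uP_n(|x|\ge c)=\pi_n(c)$ and
\[
1+G_n(t,c)\le\uE_ne^{\pm t\tau(x/c)}\le1+4G_n(t,c).
\]
The lower bound holds for all $t\ge0$.
\end{lemma}

\begin{proof}
The law with mass $\pi_n(x)/2$ at each of $\pm x$ and the remaining mass at $0$
belongs to $\Pi(v_n)$. This gives the lower bound and, with Markov's inequality,
the formula for $\uP_n$.

Write $G=G_n(t,c)$, and note that $t\le2(\cosh t-1)$ for $t\ge1$. Let
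$\phi(z)=\cosh(tz)-1$ for $|z|\le1$ and $\phi(z)=|z|(\cosh t-1)$ otherwise. Then
\[
e^{t\tau(z)}\le1+tz+2\phi(z).
\]
For $z\ge-1$ this follows from $e^y\le1+y+2(\cosh y-1)$, and for $z<-1$ the right
side is at least $1$.

If $v_n\le h(c)$, then (A1) gives $\pi_n(x)\phi(x/c)\le G$ for all $x>0$. Hence
$\phi(x/c)\le G(1+h(x)/v_n)$ and $\uE_n\phi(x/c)\le2G$, which gives the upper
bound. If $v_n>h(c)$, then $G=\cosh t-1$ and $e^t\le1+t+2G\le1+4G$.
\end{proof}

\section{Convergence of random series under an arbitrary hedge}
\label{sec:series}

A single series of Forecaster's moves decides convergence. Let
\[
\rho_n=\uE_ne^{\tau(x/b_n)}-1,\qquad
\sigma_n=\sup_{0<x\le b_n}\pi_n(x)\,x^2/b_n^2 .
\]
Both are positive. Under (A1), Lemma \ref{lem:mgf} with $t=1$ gives
\begin{equation}\label{eq:rhosigma}
\sigma_n/2\le\rho_n\le4\sigma_n .
\end{equation}

\begin{theorem}\label{th:series}
In UFGH with any hedge, Skeptic can force
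\[
\sum_n\rho_n<\infty\ \Rightarrow\ \sum_n x_n/b_n\text{ converges},
\]
and Reality strongly complies with
\[
\sum_n\rho_n=\infty\ \Rightarrow\ \sum_n x_n/b_n\text{ does not converge}.
\]
\end{theorem}

Under (A1) and (A2) we have $\sigma_n=\min(1,v_n/h(b_n))$, and we recover
Theorems 5.1 and 5.9 of \cite{MT12}. For $h(x)=|x|^p$ with $p>2$, the condition
becomes $\sum_nv_n^{2/p}/b_n^2<\infty$. Note that $\sigma_n$ depends on the
behavior of $h$ near $0$. This is why we impose (A1) and (A2) on all of
$(0,\infty)$, as in \cite{MT15}.

\begin{proof}
Let $U_n=\sum_{i\le n}\tau(x_i/b_i)$. The terms of a convergent series tend to
$0$, so $U_n$ converges if and only if $\sum_nx_n/b_n$ does.

By symmetry, both processes $e^{\pm U_n}/\prod_{i\le n}(1+\rho_i)$ are
supermartingales. Skeptic can force them to have finite limits. If
$\sum_n\rho_n<\infty$, then $e^{U_n}$ and $e^{-U_n}$ have finite limits, and so
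has $U_n$.

For the second statement choose $P_n\in\Pi(v_n)$ with
$\gamma_n:=\int e^{\tau(x/b_n)}dP_n-1\ge\rho_n/2$. For $D=1,2,\ldots$ let $Z^D$
be the process
\[
e^{D+1}-e^{U_n}+\sum_{i\le n}\gamma_ie^{U_{i-1}},
\]
stopped when $|U_n|$ first exceeds $D$. It is a non-negative martingale under the
laws $P_n$. It is unbounded if $\sum_n\rho_n=\infty$ and $\sup_n|U_n|\le D$.
Apply Lemma \ref{lem:reality} to $\sum_De^{-2D}Z^D$.
\end{proof}

\section{SLLN when the prices are fixed in advance}
\label{sec:fixed}

\subsection{The criterion}

In the rest of the paper Forecaster must choose $1\le b_1\le b_2\le\cdots$ with
$b_n\to\infty$. We divide the rounds into the finite, possibly empty, blocks
\[
I_k=\{n:2^k\le b_n<2^{k+1}\},\qquad k\ge0 .
\]
The following quantities depend on an integer $r\ge1$, which we omit from the
notation. For $n\in I_k$ put
\[
c_n=2^{k-r},\qquad u_n=\tau(x_n/c_n),\qquad
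\lambda_n(t)=\ln\uE_ne^{t\tau(x/c_n)} .
\]
For a finite interval $R$ of rounds and $t\ge0$ put
\[
\Lambda_R(t)=\max_{J\subset R}\ \max_{\pm}\ \sum_{n\in J}\lambda_n(\pm t),
\qquad t(R)=\sup\{t\ge0:\Lambda_R(t)\le t\},
\]
where $J$ runs over the subintervals of $R$, including the empty one. The
function $\Lambda_R$ is finite, continuous and convex, and $\Lambda_R(0)=0$.
Hence $\Lambda_R(t)\le t$ if and only if $t\le t(R)$. We write
$t_k=t(I_k)\in[0,\infty]$.

\begin{definition}
$\cD$ is the set of sequences of Forecaster's moves such that, for every $r\ge1$,
\begin{equation}\label{eq:D}
\sum_n\uP_n(|x|\ge c_n)<\infty\qquad\text{and}\qquad\sum_ke^{-2t_k}<\infty .
\end{equation}
\end{definition}

\begin{theorem}\label{th:fixed}
In FSL fix a sequence of Forecaster's moves. The following are equivalent.
\begin{itemize}
\item[(a)] The sequence belongs to $\cD$.
\item[(b)] Against this sequence, Skeptic can force $Y_n/b_n\to0$ by a Borel
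strategy.
\item[(c)] $Y_n/b_n\to0$ almost surely whenever the $x_n$ are independent with
laws $P_n\in\Pi_n$.
\end{itemize}
In UFGH with any hedge, Skeptic can force $Y_n/b_n\to0$ against a fixed sequence
in $\cD$. Against a fixed sequence outside $\cD$, Reality strongly complies with
$Y_n/b_n\not\to0$.
\end{theorem}

When each $\Pi_n$ consists of one law, the equivalence of (a) and (c) is a
variant of the criteria in \cite{Nag72,Mar79}. Under (A1) the criterion can be
written directly in terms of $h$.

\begin{proposition}\label{prop:explicit}
In UFGH with (A1), a sequence belongs to $\cD$ if and only if, for every $r\ge1$,
$\sum_nv_n/h(c_n)<\infty$ and $\sum_ke^{-2t_k^*}<\infty$, where
\[
t_k^*=\sup\Bigl\{t\ge0:\sum_{n\in I_k}\ln\bigl(1+G_n(t,c_n)\bigr)\le t\Bigr\}.
\]
\end{proposition}

\subsection{The case of convergence}

We use two kinds of bets. The first pays $\uP_n(|x|\ge c_n)$ in round $n$ and
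returns the indicator of $|x_n|\ge c_n$. By Lemma \ref{lem:bets}, Skeptic can
force
\begin{equation}\label{eq:jumps}
\cD\ \Rightarrow\ \text{for every $r$, $|x_n|<c_n$ for all large $n$.}
\end{equation}
This does not require him to know Forecaster's moves in advance.

For the second kind, let $t>0$ and let $R$ be a finite interval of rounds such
that the statement $n\in R$ is predictable. The two {\it $t$-bets on $R$} are
zero before $R$, pay $e^{-4t}$ each in its first round, equal
\[
\exp\Bigl(-4t+\sum_{n\in R,\,n\le m}\bigl(\pm tu_n-\lambda_n(\pm t)\bigr)\Bigr)
\]
for $m\in R$, and stay constant afterwards. They cost nothing if $R$ is empty.
Write $U^*(R)=\max_m|\sum_{n\in R,\,n\le m}u_n|$. If neither bet wins, then
\begin{equation}\label{eq:tbet}
U^*(R)\le4+\Lambda_R(t)/t .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $1\le\ell_0\le\ell_1\le\cdots$ and $C>0$ be independent of $r$. Suppose that,
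for every $r$, $|x_n|<c_n$ for all large $n$ and $U^*(I_k)\le C\ell_k$ for all
large $k$. Then $Y_n=o(b_n\ell_k)$, where $k$ is defined by $n\in I_k$.
\end{lemma}

\begin{proof}
Fix $r$. Eventually $x_n=c_nu_n$, so for $n\in I_k$
\[
|Y_n|\le O(1)+C\ell_k\sum_{i\le k}2^{i-r}\le O(1)+2^{1-r}Cb_n\ell_k .
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem \ref{th:fixed}]
For each $r$ and $k$, Skeptic places the $t$-bets on $I_k$ with $t=\min(t_k,k)$,
provided $t>0$. Under (a) this holds for all large $k$, and for each $r$ the
total cost is finite. By Lemma \ref{lem:bets} and \eqref{eq:tbet}, he can force
$U^*(I_k)\le5$ for all large $k$. Now \eqref{eq:jumps} and Lemma \ref{lem:sum}
give (b), since all the processes used are Borel.

Under a product of laws $P_n\in\Pi_n$, the capital of a Borel strategy is a
non-negative supermartingale in the usual sense. It is almost surely bounded, so
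(b) implies (c).
\end{proof}

\subsection{The case of divergence}

We need a converse of the exponential Chebyshev inequality. The proof uses the
stopping argument familiar from Hoffmann-J{\o}rgensen's inequality \cite{HJ74}.

\begin{lemma}\label{lem:converse}
Let $\xi_1,\dots,\xi_m$ be independent with $|\xi_i|\le1$. Suppose that $s\ge2$
and $E\exp(s\sum_i\xi_i)>e^s$. Then the probability $p$ that
$\sum_{i\in J}\xi_i>1/2$ for some interval $J$ is at least $\frac12e^{-3s/2}$.
\end{lemma}

\begin{proof}
Cut the sequence from the left, closing a piece as soon as its sum exceeds $1/2$.
A closed piece has sum at most $3/2$, and the remainder has sum at most $1/2$. By
independence, at least $j$ pieces are closed with probability at most $p^j$. If
$pe^{3s/2}<1/2$, then
\[
E\exp\Bigl(s\sum_i\xi_i\Bigr)\le e^{s/2}\sum_{j\ge0}(pe^{3s/2})^j\le2e^{s/2}<e^s,
\]
contrary to the assumption.
\end{proof}

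\begin{proof}[End of the proof of Theorem \ref{th:fixed}]
Assume (c) and fix $r$. Choose $P_n\in\Pi_n$ with
$P_n(|x|\ge c_n)\ge\frac12\uP_n(|x|\ge c_n)$. Since $Y_n/b_n\to0$ implies
$x_n/b_n\to0$, the second Borel--Cantelli lemma gives the first half of
\eqref{eq:D}.

For the second half we choose the laws again. If $t_k<\infty$, put $s=t_k+2$.
Then $\Lambda_{I_k}(s)>s$. So there are an interval $J\subset I_k$, a sign, and
laws $P_n\in\Pi_n$ for $n\in J$, under whose product
$E\exp(\pm s\sum_{n\in J}u_n)>e^s$. Choose the remaining laws arbitrarily. By
Lemma \ref{lem:converse}, with probability at least $\frac12e^{-3}e^{-2t_k}$ the
sum of the $u_n$ over some subinterval of $I_k$ exceeds $1/2$ in absolute value.
These events are independent for different $k$.

If $Y_n/b_n\to0$, then eventually $u_n=x_n/c_n$, and the sums of the $x_n$ over
subintervals of $I_k$ are uniformly $o(2^k)$. Thus almost surely only finitely
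many of the events occur. Hence $\sum_ke^{-2t_k}<\infty$, which proves (a).

In UFGH, the statement about Skeptic follows from Lemma \ref{lem:duality}. If the
sequence is outside $\cD$, then (c) fails. By Kolmogorov's zero-one law,
$E=\{Y_n/b_n\to0\}$ is then a null set for some product $P$ of laws
$P_n\in\Pi(v_n)$. We apply Ville's construction \cite{Vil39} on the product of
the finite supports. Take open sets $O_i\supset E$ with $P(O_i)\le2^{-i}$ and put
$Z_n=\sum_iP(O_i\mid x_1,\dots,x_n)$. This martingale tends to infinity on $E$,
so Lemma \ref{lem:reality} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
By Lemma \ref{lem:mgf}, the two conditions on large moves are equivalent, and
$t_k\le t_k^*$. This proves necessity.

Conversely, $\ln(1+G_n(t,c_n))$ is convex in $t$, being a supremum of logarithms
of moment generating functions. So $t=\min(t_k^*,k)$ satisfies the inequality
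defining $t_k^*$. For large $k$ we have $t\ge1$, and Lemma \ref{lem:mgf} with
$\ln(1+4G)\le4\ln(1+G)$ gives $\Lambda_{I_k}(t)\le4t$. The proof of (b) goes
through with this $t$ and with $8$ in place of $5$. Finally, (b) implies (a).
\end{proof}

\section{The rate of convergence of SLLN when the prices are adaptive}
\label{sec:adaptive}

\subsection{Motivation and main results}

The strategy of the last section uses $t_k$ at the beginning of the block $I_k$.
In the actual game Skeptic learns $t_k$ only at its end. The next theorem bounds
what he loses by this.

\begin{theorem}\label{th:universal}
In FSL, and hence in UFGH with any hedge, Skeptic can force
\[
\cD\ \Rightarrow\ \frac{Y_n}{b_n\ln\ln\ln b_n}\to0 .
\]
\end{theorem}

The exact loss depends on how badly, and at how many scales, the hedge violates
(A2). Assume (A1), and for integers $j,k\ge0$ define
\begin{align*}
L_j&=\sup_{0<x\le2^j}\frac{h(2^j)/4^j}{h(x)/x^2}\in[1,\infty],\\
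N_k&=\max\{N\in\mathbb{N}:\ L_j\ge N\text{ for at least $N$ indices }j\le k\},\\
\ell_h(b)&=\ln\ln(N_k+15)\qquad\text{for }2^k\le b<2^{k+1}.
\end{align*}
We have $N_0=1$ and $N_k\le N_{k+1}\le N_k+1$. The function $\ell_h\ge1$ is
non-decreasing, and it is bounded if and only if $\limsup_jL_j<\infty$.

\begin{theorem}\label{th:main}
Consider UFGH with a hedge satisfying (A1).
\begin{itemize}
\item[(i)] Skeptic can force
\[
\cD\ \Rightarrow\ \frac{Y_n}{b_n\ell_h(b_n)}\to0 .
\]
\item[(ii)] Suppose that $\ell_h$ is unbounded, and let $\eta$ be any positive
function with $\eta(b)\to0$ as $b\to\infty$. Then Skeptic cannot force
\[
\cD\ \Rightarrow\ \sup_n\frac{|Y_n|}{\eta(b_n)\,b_n\ell_h(b_n)}<\infty ,
\]
even if $(b_n)$ is a suitable sequence fixed in advance. For $h(x)=|x|^p$ with
$p>2$, one can take $b_n=n$.
\end{itemize}
\end{theorem}

\begin{example}
Under (A2) we have $L_j=1$, and there is no loss. For $|x|^p$ with $p>2$, for
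$\cosh x-1$, and already for $x^2\ln(e+|x|)$, the number $N_k$ is of order $k$,
so $\ell_h(b)\sim\ln\ln\ln b$. For $x^2\ln(e+\ln(1+|x|))$ it is of order $\ln k$,
so $\ell_h(b)\sim\ln\ln\ln\ln b$.
\end{example}

\subsection{The case of convergence}

The idea is to start a block with a large exponent $t$ and to lower it through
the powers of two as the prices accumulate. Geometric grids of exponents are
standard in proofs of the law of the iterated logarithm. Here Skeptic pays for an
exponent only when Forecaster has driven him down to it, and this keeps the cost
comparable with $e^{-2t_k}$.

Fix $r$ and numbers $\beta_k\ge1$. For $n\in I_k$ let
$\theta_n=t(I_k\cap[1,n])$. This quantity is predictable, non-increasing within
the block, and at least $t_k$. We call the initial interval
\[
H_k=\{n\in I_k:\theta_n\ge\beta_k\}
\]
the {\it head} of the block. It satisfies $\Lambda_{H_k}(\beta_k)\le\beta_k$.

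\begin{lemma}\label{lem:runs}
In FSL Skeptic can force the following event: if $\cD$ holds, then for all large
$k$
\[
U^*(I_k)\le U^*(H_k)+5(1+\log_2\beta_k).
\]
\end{lemma}

\begin{proof}
For $i\ge0$ let
\[
R_{k,i}=\{n\in I_k\setminus H_k:2^i\le\theta_n<2^{i+1}\}.
\]
This is an interval, membership in it is predictable, and
$\Lambda_{R_{k,i}}(2^i)\le2^i$. Skeptic places the $2^i$-bets on it. If $R_{k,i}$
is non-empty, then $2^{i+1}>t_k$. Hence the cost in block $k$ is at most
\[
2\sum_{i\ge0:\,2^{i+1}>t_k}e^{-4\cdot2^i}\le4e^{-2t_k},
\]
which is summable on $\cD$. By Lemma \ref{lem:bets} and \eqref{eq:tbet}, he can
force that on $\cD$ we have $U^*(R_{k,i})\le5$ for all large $k$ and all $i$.

On $\cD$ we also have $t_k\ge1$ for large $k$, and then the intervals $R_{k,i}$
partition $I_k\setminus H_k$. Only those with $2^i<\beta_k$ can be non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
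Take $\beta_k=\ln(k+3)$ and, for each $r$, place the $\beta_k$-bets on $H_k$.
They cost at most $2(k+3)^{-4}$, so Skeptic can force $U^*(H_k)\le5$ for all
large $k$. Combine this with Lemma \ref{lem:runs} and \eqref{eq:jumps}, and apply
Lemma \ref{lem:sum} with $\ell_k=2+\log_2\ln(k+3)$.
\end{proof}

For a given hedge we start from a smaller exponent. The bets on most heads are
then paid for by the first series in \eqref{eq:D}.

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Fix $r$ and ignore the blocks with $k<r$. Put $j=k-r$, so that $c_n=2^j$ on
$I_k$, and take $\beta=\beta_k=\ln(N_j+2)$.

Call $j$ {\it exceptional} if $L_j\ge N_j+1$. For each $N$, at most $N$
exceptional indices have $N_j=N$. Indeed, the largest of $N+1$ such indices would
have $N_j\ge N+1$. If $j$ is exceptional, Skeptic places the $\beta$-bets on
$H_k$. Their total cost is at most $2\sum_NN(N+2)^{-4}<\infty$.

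Suppose that $j$ is not exceptional. By symmetry,
$\lambda_n:=\lambda_n(\beta)=\lambda_n(-\beta)\ge0$. Put
\[
W_m=\sum_{n\in H_k,\,n\le m}u_n,\qquad
Z_m=e^{-4\beta}\bigl(\cosh(\beta W_m)-1\bigr)
\exp\Bigl(-\sum_{n\in H_k,\,n\le m}\lambda_n\Bigr).
\]
For $m\in H_k$ we have
$\uE_m\cosh(\beta W_m)\le e^{\lambda_m}\cosh(\beta W_{m-1})$. Therefore
\[
\uE_mZ_m\le Z_{m-1}+e^{-4\beta}(1-e^{-\lambda_m})\le Z_{m-1}+e^{-4\beta}\lambda_m .
\]
So $Z$ is a bet with payments $e^{-4\beta}\lambda_m$ for $m\in H_k$. Lemma
\ref{lem:mgf} and the inequality $\cosh(\beta z)-1\le z^2e^\beta/2$ for
$|z|\le1$ give
\[
\lambda_m\le2e^\beta\sup_{0<x\le2^j}\frac{v_m}{h(x)}\frac{x^2}{4^j}
=2e^\beta L_j\frac{v_m}{h(c_m)} .
\]
Since $L_j<N_j+1<e^\beta$, the payment is at most $v_m/h(c_m)$. These numbers are
summable on $\cD$. If $Z$ does not win, then
$\cosh(\beta W_m)\le1+e^{5\beta}$ for all $m$, and so $U^*(H_k)\le5+\ln4<7$.

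By Lemmas \ref{lem:bets} and \ref{lem:runs}, Skeptic can force that on $\cD$, for
all large $k$,
\[
U^*(I_k)\le12+5\log_2\ln(N_k+2)\le20\,\ell_h(2^k).
\]
This holds for every $r$, so \eqref{eq:jumps} and Lemma \ref{lem:sum} finish the
proof.
\end{proof}

\subsection{The case of divergence}
\label{subsec:lower}

We explain the idea before giving the details. Within a block, Forecaster runs a
simple random walk through stages $s=T,T-1,\ldots$, and stops at the first stage
in which the walk fails to gain a fixed multiple of $1/s$. The gains add up like
the harmonic series. The variance spent through stage $s$ is only a small
multiple of $1/s$, so a trial ending there contributes at most $e^{-4s}$ to the
second series in \eqref{eq:D}. On the other hand, about $e^{3s}$ visits to stage
$s$ suffice to complete one trial. Stopping at the first failure is in the spirit
of Talagrand's example showing that tail probabilities cannot be decoupled; see
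\cite{HMS96,dlPG99}.

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
We construct a strategy of Forecaster and a randomized strategy of Reality with
conditional laws in $\Pi(v_n)$, under which almost surely $\cD$ holds and the
supremum in (ii) is infinite. There will be only finitely many possible histories
of each length. So any non-negative capital of Skeptic is a supermartingale in
the usual sense and is almost surely bounded. This will prove the theorem.

\smallskip
\noindent\textbf{Step 1: the blocks.}\quad
For $q=1,2,\ldots$ we choose a large integer $T=T_q\ge\max(q^2,22)$, increasing
in $q$, and put
\[
N=2^{30T},\qquad K=2^{6T}.
\]
The sequence $N_k$ is unbounded and has steps of at most one, so $N_{k^*}=N$ for
some $k^*$. Among the indices $j\le k^*$ with $L_j\ge N$ take the $K$ largest.
Each of them is at least $N-K\ge N/2$. The corresponding blocks $I_k$ with
$k=j+5T$ form the {\it $q$th group}. They satisfy $N_k\le N+5T\le2N$. We take $T$
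so large that these blocks come after all earlier groups and that
$\eta(b)\le q^{-2}$ for $b\ge2^{N/2}$.

For a block of the group put $B=2^j$ and $\Delta=2^k/q$. There is $a\in(0,B]$
with
\begin{equation}\label{eq:a}
\frac{h(a)}{a^2}\le\frac{4h(B)}{NB^2},\qquad
\frac{h(a)}{a^2}\le\frac{2h(x)}{x^2}\quad(a\le x\le B).
\end{equation}
Indeed, $L_j\ge N$ gives $a_0\in(0,B]$ with $h(a_0)/a_0^2\le2h(B)/(NB^2)$. By
(A1), the infimum of $h(x)/x^2$ over $[a_0,B]$ is positive. Let $a$ attain it up
to a factor $2$.

Fix any sequence $1\le b_n\uparrow\infty$ for which each of these blocks has at
least $1+16\Delta^2/a^2$ rounds. For $h(x)=|x|^p$ with $p>2$, we can take
$a=BN^{-1/(p-2)}$. Then the required length is at most
$1+16\cdot2^{10T}N^{2/(p-2)}$, which is less than $2^{N/2}\le2^k$ for large $T$.
So $b_n=n$ is allowed in this case.

\smallskip
\noindent\textbf{Step 2: the strategies.}\quad
In an {\it idle} round, $v_n=h(2^{-n})$ and $x_n=0$. In an {\it active} round,
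$v_n=h(a)$ and $x_n=\pm a$ with probability $1/2$ each.

A {\it trial} begins in the second round of a block and has stages
$s=T,T-1,\dots,q$, in this order. Stage $s$ consists of
$\nu_s=\lceil(2\Delta/(as))^2\rceil$ active rounds. It is {\it passed} if the sum
of its moves is at least $\Delta/s$. The trial stops after the first stage that
is not passed, and it {\it succeeds} if all stages are passed. Forecaster runs a
trial in each successive block of the group until one succeeds or the group is
exhausted. All other rounds are idle.

Since $2\Delta/(as)\ge2^{5T+1}/(qT)\ge1$, we have $\nu_sa^2\le8\Delta^2/s^2$.
Suppose that the last stage played in a trial is $s$. By
$\sum_{i\ge s}i^{-2}\le2/s$ and \eqref{eq:a}, its number $\nu$ of active rounds
satisfies
\begin{equation}\label{eq:length}
\nu a^2\le\frac{16\Delta^2}{s},\qquad
\nu\,\frac{h(a)}{h(B)}\le\frac{64\Delta^2}{NB^2}\le64\cdot2^{-20T}.
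\end{equation}
In particular the trial fits into its block.

A sum of $m$ independent signs has fourth moment at most $3m^2$. By the
Paley--Zygmund inequality and symmetry, it is at least $\sqrt m/2$ with
probability at least $3/32>e^{-3}$. Hence, given the past, each stage is passed
with probability at least $e^{-3}$.

\smallskip
\noindent\textbf{Step 3: the partial sums are large.}\quad
The $q$th group has no success with probability at most
$(1-e^{-3T})^K\le\exp(-e^T)$. So almost surely all but finitely many groups
contain a success. During a successful trial $Y_n$ increases by at least
\[
\Delta\sum_{s=q}^T\frac1s\ge\Delta\ln\frac Tq\ge\frac\Delta2\ln T .
\]
On its block, $\ell_h(b_n)\le\ln\ln(2N+15)\le\ln(22T)\le2\ln T$. Therefore some
$n$ in this block satisfies
\[
|Y_n|\ge\frac\Delta4\ln T\ge\frac{b_n\ell_h(b_n)}{16q}
\ge\frac q{16}\,\eta(b_n)\,b_n\ell_h(b_n).
\]
Thus the supremum in (ii) is almost surely infinite.

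\smallskip
\noindent\textbf{Step 4: few trials go far.}\quad
A trial that reaches stage $s$ succeeds with conditional probability at least
$e^{-3s}$, and a group contains at most one success. So the expected number of
trials in a group that reach stage $s$ is at most $e^{3s}$. Let $s(k)$ be the
last stage played in the trial in $I_k$. Summing over the blocks with a trial, we
obtain
\begin{equation}\label{eq:few}
E\sum_ke^{-4s(k)}\le\sum_{q\ge1}\sum_{s\ge q}e^{-s}<\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 5: the prices belong to $\cD$.}\quad
Fix $r$. Finitely many groups do not affect \eqref{eq:D}, so assume $T\ge r$. In
a block of the group we then have $c:=2^{k-r}\ge2^{4T}B$.

In an idle round, (A1) gives $\pi_n(x)\le2^{-n}/x$ for all $x>0$. Hence
\begin{equation}\label{eq:idle}
\pi_n(c_n)\le2^{r-n},\qquad G_n(t,c_n)\le e^t2^{-n}/c_n .
\end{equation}
In an active round $\pi_n(c_n)\le h(a)/h(B)$. By \eqref{eq:length}, the active
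rounds of a group contribute at most $64K2^{-20T}=64\cdot2^{-14T}$ to
$\sum_n\pi_n(c_n)$. This proves the first half of \eqref{eq:D}.

In a block without a trial, Lemma \ref{lem:mgf} and \eqref{eq:idle} give
$\Lambda_{I_k}(t)\le4e^t2^{r-k}$ for $t\ge1$. So $t_k\ge k/2$ if $k$ is large.

In a block with a trial let $s=s(k)$ and $t=2s$. Then $tB/c\le2T2^{-4T}\le1$. In
an active round, \eqref{eq:a} gives $\pi_n(x)x^2\le2a^2$ for $x\le B$, and
$\pi_n(x)\le h(a)/h(B)$ for $x>B$. Since $\cosh z-1\le z^2$ for $|z|\le1$,
\[
G_n(t,c)\le\frac{2t^2a^2}{c^2}+e^t\,\frac{h(a)}{h(B)} .
\]
We sum over the block, using Lemma \ref{lem:mgf}, \eqref{eq:length},
\eqref{eq:idle} and $\Delta/c=2^r/q$. The result is
\[
\Lambda_{I_k}(2s)\le\frac{512\cdot4^r}{q^2}\,s+256\,e^{2T}2^{-20T}+4e^{2T}2^{-4T}.
\]
For large $q$ the right side is at most $2s$, so $t_k\ge2s(k)$. By
\eqref{eq:few}, $\sum_ke^{-2t_k}<\infty$ almost surely. This holds for every $r$,
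and the proof is complete.
\end{proof}

\subsection{Some applications}

Call a set $E$ of sequences $(v_n,b_n)$ a {\it two-sided criterion} if Skeptic
can force $E\Rightarrow Y_n/b_n\to0$ and Reality complies with
$E^C\Rightarrow Y_n/b_n\not\to0$. The results on SLLN in \cite{MT12,MT15} provide
criteria of this type. We can now say exactly how far they extend.

\begin{corollary}\label{cor:twosided}
In UFGH with (A1), a two-sided criterion exists if and only if
$\limsup_jL_j<\infty$. In that case it is unique and equals
$\cD=\{\sum_nv_n/h(b_n)<\infty\}$.
\end{corollary}

\begin{proof}
Skeptic cannot force an event if Reality complies with its complement. So Theorem
\ref{th:fixed}, applied to each fixed sequence, shows that a two-sided criterion
must equal $\cD$. If $\limsup_jL_j=\infty$, then $\cD$ is not one, by Theorem
\ref{th:main} (ii) with $\eta=1/\ell_h$.

Suppose that $L_j\le C$ for large $j$. For large $k$, $n\in I_k$ and
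$0<x\le b_n$,
\[
\frac{x^2}{h(x)}\le\frac{C4^{k+1}}{h(2^{k+1})}\le\frac{4Cb_n^2}{h(b_n)} .
\]
Hence $\sigma_n\le4Cv_n/h(b_n)$. By \eqref{eq:rhosigma}, Theorem \ref{th:series}
and Kronecker's lemma, Skeptic can force
$\sum_nv_n/h(b_n)<\infty\Rightarrow Y_n/b_n\to0$.

For Reality we use Kolmogorov's three-point laws, as in \cite{MT15}. Put
$p_n=\pi_n(b_n)/2$, and let $P_n$ have mass $p_n/2$ at each of $\pm b_n$ and the
rest at $0$. Apply Lemma \ref{lem:reality} to
\[
Z_n=\sum_{D\ge1}2^{-D}\prod_{D\le i\le n}\frac{1_{\{x_i=0\}}}{1-p_i}.
\]
If $\sum_nv_n/h(b_n)=\infty$ and $Z$ is bounded, then $|x_n|=b_n$ infinitely
often, so $Y_n/b_n\not\to0$.
\end{proof}

Next we give the measure-theoretic form of our results.

\begin{corollary}\label{cor:conditioning}
Let $(X_n)$ be any real sequence adapted to a filtration $(\mathcal F_n)$, and
let $\mu_n$ be a regular conditional law of $X_n$ given $\mathcal F_{n-1}$. Let
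$1\le b_n\uparrow\infty$, with $b_n$ measurable for $\mathcal F_{n-1}$. Let $A$
be the set of $\omega$ such that independent variables with laws $\mu_n(\omega)$
almost surely have partial sums $o(b_n(\omega))$. Then
\[
X_1+\dots+X_n=o(b_n\ln\ln\ln b_n)\qquad\text{almost surely on }A.
\]
For every positive sequence $\eta_n\to0$ there is a martingale with conditionally
symmetric increments $X_n$ such that $P(A)=1$ for $b_n=n$, and yet
\[
\limsup_n\frac{|X_1+\dots+X_n|}{\eta_n\,n\ln\ln\ln n}=\infty
\qquad\text{almost surely.}
\]
\end{corollary}

\begin{proof}
Take $\Pi_n=\{\mu_n\}$ in FSL. By Theorem \ref{th:fixed}, $A$ is the event that
these moves belong to $\cD$. Every quantity in the proof of Theorem
\ref{th:universal} is a measurable function of the moves. So the capital is a
non-negative supermartingale for $(\mathcal F_n)$, and it is almost surely
bounded. This proves the first statement.

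For the second, use the process of Section \ref{subsec:lower} with $h(x)=x^4$ and
$b_n=n$. Its prices almost surely belong to $\cD$, and $\mu_n\in\Pi(v_n)$. Hence
$P(A)=1$ by Theorem \ref{th:fixed}.
\end{proof}

The same example shows that Prokhorov's criterion does not extend to martingales.
For independent centered variables bounded by $O(n/\ln\ln n)$, he proved
\cite{Pro59} that SLLN holds if and only if
$\sum_k\exp(-\epsilon4^k/\Sigma_k)<\infty$ for all $\epsilon>0$. Here $\Sigma_k$
is the sum of the variances over $2^k\le n<2^{k+1}$. In our example
$|X_n|\le B\le nN^{-1/6}$ and $k<N_k\le2N$, so $X_n=O(n/(\ln n)^{1/6})$. With
conditional variances, \eqref{eq:length} gives
$\Sigma_k\le16\cdot4^k/(q^2s(k))$ in a block with a trial, and $\Sigma_k=0$
otherwise. By \eqref{eq:few}, Prokhorov's series converges almost surely for all
$\epsilon$. For $\eta_n$ tending to $0$ slowly, SLLN nevertheless fails.

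\section{Discussion}
\label{sec:disc}

Random series and SLLN behave alike under the hedges of \cite{MT12}, but not
under stronger ones. For series, one condition on the prices is exact for every
hedge, whether or not Forecaster reacts to Reality. For SLLN under (A1), his
freedom to react costs the factor $\ell_h$, and a two-sided criterion survives
only when this factor is bounded.

Some questions remain. Without (A1), Theorems \ref{th:series}, \ref{th:fixed} and
\ref{th:universal} still hold, but we have not found the optimal factor for each
individual hedge. Also, $\ell_h$ is optimal among the factors that work for all
normalizers. For $|x|^p$ with $p>2$ it is already optimal for $b_n=n$, but a
normalizer tied to the prices by a prescribed rule may allow a smaller factor.
Finally, it would be interesting to know in which Banach spaces Corollary
\ref{cor:conditioning} remains true.

\end{document}
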